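\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{All-order scaling of operators without derivatives in the non-linear $\sigma$-model for disordered bipartite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study time-reversal invariant random hopping on a two-dimensional bipartite lattice through the non-linear $\sigma$-model on $U(4N)/Sp(4N)$, $N\to0$. Starting from the known $S$-matrix at finite $N$, we sum the $\beta$-function of the Gade coupling to all loops. It is an algebraic function of the resistivity, and it reproduces the four coefficients known from diagrams. This gives the exact scale dependence of the dimension of every operator without derivatives. We also show that the exponents of typical correlations are one-loop exact. With the usual freezing criterion, these results fix the two leading terms of the stretched exponential in the density of states to all orders in the resistivity.

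\section{Introduction}

At the band center of a disordered bipartite lattice, the dimensionless resistivity $g$ has no perturbative renormalization. A second coupling $\Gamma$ grows with the length scale $e^\ell$ and makes the density of states (DOS) diverge \cite{GW}. The divergence has the form $\rho(E)\sim E^{-1}\exp(-A|\ln E|^{2/3})$, as found at strong disorder \cite{MDH} and for Dirac fermions \cite{MRF}. Dell'Anna \cite{DA} recovered this law in the $\sigma$-model. He computed at one loop the dimensions of all operators without derivatives and combined them with the one-loop flow $d\Gamma/d\ell=4g$.

Without time-reversal symmetry (class AIII) the one-loop flow of $\Gamma$ is exact \cite{GLL,KOPM}. For real hopping (class BDI) it is not \cite{KOPM}. In that class the $\sigma$-model $\beta$-function and anomalous dimensions are known through four loops \cite{Hik,Weg89,Weg87}, and the scaling operators and their Weyl symmetries have been classified \cite{KGM}. To our knowledge, no all-order expression has been given for the flow of $\Gamma$ in this $\sigma$-model. The amplitude $A$ has therefore been available only as a truncated expansion in $g$.

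In this work we show that, to all orders in perturbation theory,
\be\label{main}
\frac{d\Gamma}{d\ell}=4g\,D(g),\qquad D(g)=1+g^2-g\sqrt{1+g^2}.
\ee
The operator labelled by a partition $n_1\ge n_2\ge\dots$ of $n$ has RG eigenvalue
\be\label{dims}
z_{\{n_i\}}=2+g\Big[n+2\sum_i n_i(n_i-i)\Big]+\frac g2\big[\Gamma_0+4gD(g)\ell\big]n^2+R_{\{n_i\}}(g).
\ee
The remainder $R$ starts beyond one loop. It depends on neither $\Gamma_0$ nor $\ell$, has no term linear in the $n_i$, and is even in $n$ for the partition $\{n\}$. For the DOS this leads to
\be\label{dos}
\ln[E\rho(E)]\simeq-2y^{2/3}-\frac{y^{1/3}}{2\sqrt{D(g)}},\qquad y=\frac{3\ln(\Lambda/E)}{8g\sqrt{D(g)}},
\ee
where $\Lambda$ is a cutoff. The DOS of Ref.~\cite{DA} is the first term of (\ref{dos}) with $D=1$.

These statements rest on different inputs. The properties of $R$ follow from symmetry alone. Equation (\ref{main}) uses the $S$-matrix of Ref.~\cite{Bab}, which was obtained by bootstrap and tested in Refs.~\cite{Bab,BT}. Equation (\ref{dos}) uses in addition the freezing criterion of Refs.~\cite{MRF,DA}, which we adopt and do not derive. Non-perturbative effects, such as vortices \cite{KOPM}, are not included.

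Comparing the Bethe ansatz with perturbation theory at large chemical potential is a standard method \cite{HMN}. Replica limits of Bethe equations have been used for lattices of flux lines \cite{EK}. Mann and Polchinski \cite{MP} took a limit like ours for a sphere whose $\beta$-function tends to zero. Fendley \cite{Fen2} pointed out that $\sigma$-model kernels cease to make sense when continued to zero replicas. We avoid this obstacle by continuing only the perturbative coefficients. We then find a different, well-defined integral equation with the same coefficients, and solve it by a conformal map.

Section 2 defines the model. Section 3 derives the structure of the anomalous dimensions, and Section 4 derives Eq.~(\ref{main}). Section 5 treats the DOS. The appendices contain the analysis of the integral equation and the checks against known results.

\section{The model}

The field $Q$ is an antisymmetric unitary matrix of size $M=4N$, so that $Q\in U(M)/Sp(M)$. At zero energy its action is \cite{GW,DA,KOPM}
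\be\label{action}
S=-\frac1{16\pi g}\int d^2r\Big[\Tr(Q^{-1}\nabla Q)^2+\frac\Gamma4\big(\Tr\,Q^{-1}\nabla Q\big)^2\Big].
\ee
Here $1/g$ is the conductivity in units of $e^2/\pi h$. At $M=0$ the couplings $g$ and $\Gamma$ are those of Ref.~\cite{DA}. We use minimal subtraction, in which the RG functions are covariant expressions built from the metric and curvature of the target space \cite{Fri}.

Two properties of (\ref{action}) will be used throughout.

(i) Write $Q=e^{i\varphi}\tilde Q$ with $\tilde Q\in SU(M)/Sp(M)$. The two factors decouple. The field $\tilde Q$ has the single coupling $g$, and $\varphi$ is free, with action
\be\label{free}
\frac{M}{16\pi g}\Big(1+\frac{M\Gamma}4\Big)\int d^2r\,(\nabla\varphi)^2 .
\ee
The coefficient in (\ref{free}) is therefore not renormalized.

(ii) At $\Gamma=0$ the Feynman rules contain no factor $1/M$. The $M$-dependence comes from closed index loops, so every perturbative coefficient is a polynomial in $M$. This defines the replica limit order by order.

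Properties (i) and (ii) imply
\be\label{defD}
\frac{dg}{d\ell}=Mg^2D(g)+O(M^2),\qquad \frac{d\Gamma}{d\ell}=4gD(g)+O(M),
\ee
with the same power series $D$ in both equations \cite{GW}. Consider another scheme in which $1/g$ is still the stiffness appearing in (\ref{free}) at $M=0$. It differs from ours by $g\to g+O(M)$ and by a $g$-dependent shift of $\Gamma$. Neither change affects $D$, so $D$ is a universal function of the conductivity.

\section{Soft operators}

A scaling operator without derivatives belongs to an irreducible representation of $U(M)$ with highest weight $(l_1,\dots,l_M)$. The partition $\{n_i\}$ of Ref.~\cite{DA} corresponds to the Young diagram with columns of lengths $2n_i$. Define
\be
\cC_k=\sum_{j=1}^M\big[(l_j+\delta_j)^k-\delta_j^k\big],\qquad \delta_j=\frac{M+1}2-j .
\ee
The contributions of the boxes telescope down each column. At $M=0$ this gives
\be\label{casimir}
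\cC_k=\sum_i\Big[\big(i-\tfrac12\big)^k-\big(i-\tfrac12-2n_i\big)^k\Big].
\ee
In particular $\cC_1=2n$ and $-\frac12\cC_2=n+2\sum_in_i(n_i-i)$.

The operator is the product of $e^{in\varphi}$ and a function of $\tilde Q$. By (\ref{free}), the first factor has the exact dimension $2gn^2/[M(1+M\Gamma/4)]$. The second has dimension
\[
\frac g2\Big(\cC_2-\frac{\cC_1^2}M\Big)-R .
\]
The first term here is the one-loop Laplacian, and $R$ collects all higher loops. The poles in $M$ cancel in the sum, and at $M=0$
\be\label{z}
z_{\{n_i\}}=2-\frac g2\,\cC_2+\frac g2\,\Gamma n^2+R .
\ee

Since $R$ refers to $\tilde Q$ alone, it does not depend on $\Gamma$. We may therefore compute it at $\Gamma=0$, where (ii) applies. At each order it is the eigenvalue of an invariant differential operator, hence a polynomial in $M$ and finitely many $\cC_k$. It vanishes for the identity operator, and it has two symmetries.

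The first is the shift $l_j\to l_j+\epsilon$ for all $j$, which changes only the $U(1)$ charge. At fixed order and large $M$, the $\cC_k$ that occur are algebraically independent. Invariance under the shift is therefore a polynomial identity, and it continues to $M=0$. There all the sums $\sum_j\delta_j^k$ vanish, and the shift acts as
\be\label{shift}
\cC_k\to\sum_{m=1}^k\binom km\epsilon^{k-m}\cC_m .
\ee
The second symmetry is $Q\to Q^\dagger$, which sends $\cC_k$ to $(-1)^k\cC_k$.

The transformation (\ref{shift}) is linear and homogeneous in the $\cC_k$. The linear part $\sum_kr_k\cC_k$ of $R$ must thus be invariant by itself. To first order in $\epsilon$ this requires $\sum_{k\ge2}kr_k\cC_{k-1}=0$, so $r_k=0$ for $k\ge2$. The second symmetry gives $r_1=0$. Every monomial of $R$ therefore contains at least two factors $\cC_k$. By (\ref{casimir}), $R$ has no term linear in the $n_i$, and
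\be\label{typ}
\frac{\partial z}{\partial n_i}\Big|_{n_1=n_2=\dots=0}=-(2i-1)\,g
\ee
to all orders.

For the partition $\{n\}$, choose $\epsilon=-\frac12$ in (\ref{shift}). This turns (\ref{casimir}) into $\cC_k=-(-2n)^k$. Reversing the sign of $n$ now has the same effect as $Q\to Q^\dagger$. Hence $R$ is even in $n$, and
\be\label{zn}
z_n=2-gn+\frac g2(\Gamma+4)n^2+R_n(g),\qquad R_n=R_{-n}=O(n^2).
\ee
The only quantity in (\ref{z}) that depends on $\ell$ is $\Gamma$, so it remains to find $D$.

\section{RG solutions}

\subsection{A physical coupling}

Take $M\ge4$ and put $\Delta=1/M$. We regard the model for $\tilde Q$ as a $(1+1)$-dimensional field theory and introduce a chemical potential $\mu$ through
\[
\partial_0\tilde Q\to\partial_0\tilde Q-\mu\{H',\tilde Q\},\qquad H'=H-2\Delta,\qquad H=\mathrm{diag}(1,1,0,\dots,0).
\]
The invariant free energy density $\mathcal F$ has an infrared finite perturbative expansion \cite{Dav}. Its tree-level value is $-\mu^2\Tr H'^2/4\pi g$.

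Compare this with the $U(M)$ model at $\Gamma=0$, coupled to $H$. The extra multiple of the identity couples only to the free field $\varphi$ and changes only the tree term. The loop corrections in the two problems are thus equal, and by (ii) they are polynomials in $M$. At renormalization scale $\mu$,
\be\label{Fpert}
\mathcal F=-\frac{\mu^2}{2\pi}\Big[\frac{1-2/M}{g(\mu)}+P\big(g(\mu),M\big)\Big],
\ee
where $P$ is a series in $g$ whose coefficients are polynomials in $M$.

The lightest particles form an antisymmetric tensor \cite{Bab}. The chemical potential lowers the energy of the $(12)$ component by $h=2(1-2\Delta)\mu$. Let $J=-d\mathcal F/dh$ be the density of these particles, and define $\bar g(h)$ by the tree-level relation
\be\label{gbar}
\frac Jh=\frac1{4\pi(1-2\Delta)\,\bar g}.
\ee
Because of the pole in the first term of (\ref{Fpert}), we have $1/\bar g=1/g(\mu)+O(M)$ at every order. Equation (\ref{defD}) then gives
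\be\label{runbar}
\frac{d\bar g}{d\ln h}=-M\bar g^2D(\bar g)+O(M^2).
\ee
Thus $D$ can be extracted from the equation of state.

\subsection{The Bethe equation}

The ground state contains only the $(12)$ particles, of mass $m$, with rapidities filling an interval $[-B,B]$ \cite{Bab}. For $\nu\ge0$ let $\chi_\nu$ solve
\be\label{bethe}
\int_{-B}^Bk(\theta-\theta')\chi_\nu(\theta')\,d\theta'=\cosh\nu\theta,\qquad|\theta|\le B,
\ee
and put $\cO_{\nu\nu'}=\int_{-B}^B\chi_\nu(\theta)\cosh(\nu'\theta)\,d\theta/2\pi$. The particle density is $J=m\cO_{10}$, the energy density is $e=m^2\cO_{11}$, and $h=de/dJ$. The kernel, Eq.~(18) of Ref.~\cite{Bab}, has the Fourier transform
\be\label{kernel}
\hat k(\omega)=\frac{(1-e^{-2\pi a|\omega|})(1-e^{-2\pi b|\omega|})}{1-e^{-2\pi c|\omega|}}
\ee
with $(a,b,c)=(\Delta,1-2\Delta,1)$.

We keep $a,b,c>0$ arbitrary for the moment. At small $\omega$ we have $\hat k\simeq k_1|\omega|$ with $k_1=2\pi ab/c$. A dot will denote $d/dB$. Define $u(B)$ and $V(B)$ by
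\be\label{udef}
\dot\cO_{00}=\frac1{2k_1u},\qquad V=\frac{d\ln h}{dB}.
\ee
Appendix A establishes two facts.

(a) At large $B$, to all orders in $u\simeq1/B$,
\be\label{Fdef}
\dot u=-u^2F(u;a,b,c),\qquad F=1+\sum_{k\ge1}F_ku^k .
\ee
Each $F_k$ is a polynomial in the odd power sums
\[
p_j=a^j+b^j-c^j,\qquad j=1,3,5,\dots,
\]
and is homogeneous of weight $k$ when $p_j$ is given weight $j$. This remains true for the limit of $\hat k/2\pi b$ as $b\to0$.

(b) The equation of state obeys
\be\label{eos}
\frac Jh=\frac V{2k_1u},\qquad V^2+uFV-u^2F\frac{dV}{du}=1,\qquad V\to1\ \ (u\to0).
\ee

Write $V=\sum_kV_ku^k$, with $V_0=F_0=1$. The differential equation gives
\[
2V_k=-\sum_{i=1}^{k-1}V_iV_{k-i}-\sum_{j=0}^{k-1}(1-j)F_{k-1-j}V_j .
\]
By induction, for $k\ge1$ the coefficient $V_k$ contains only terms of weight at most $k-1$.

We now return to the physical kernel and put $u=M\tau$. Since $p_j=O(M^{-j})$, the bound on the weights shows that $V=1+O(M)$ at every order in $\tau$. Comparing (\ref{eos}) with (\ref{gbar}), we find
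\[
\bar g=\tau/V=\tau+O(M).
\]
By homogeneity, Eq.~(\ref{Fdef}) becomes
\[
\dot\tau=-M\tau^2F(\tau;1,M-2,M).
\]
All these coefficients are polynomials in $M$, so their continuation to $M=0$ is unambiguous. Comparison with (\ref{runbar}) gives $D(g)=F(g;1,-2,0)$.

The triple $(1,-2,0)$ does not define an admissible kernel. However, its odd power sums are $1-2^j$, which are minus those of $(2,0,1)$. By fact (a),
\be\label{dual}
D(g)=F(-g;2,0,1).
\ee
The triple $(2,0,1)$ does define a positive kernel, namely
\be\label{k0}
\hat k(\omega)=|\omega|\big(1+e^{-2\pi|\omega|}\big),\qquad k_1=2 .
\ee

\subsection{Solution by conformal mapping}

Equation (\ref{bethe}) with $\nu=0$ and the kernel (\ref{k0}) describes potential flow past two parallel plates. This is the biplane problem of aerodynamics \cite{Munk}. We use a sum of shifted resolvents, a device familiar from matrix models \cite{KKN}:
\[
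\Phi(\xi)=\int_{-B}^B\frac{\chi_0(\theta)\,d\theta}{\xi-\theta},\qquad W(\xi)=\xi-\frac1\pi\big[\Phi(\xi-i\pi)+\Phi(\xi+i\pi)\big].
\]
The density $\chi_0$ is even and vanishes as a square root at $\pm B$. The map $\chi_0\mapsto\partial_x\mathrm{Re}\,\Phi(x+iy)$ has Fourier symbol $\pi|\omega|e^{-|y\omega|}$. The integral equation thus says that $\mathrm{Re}\,W$ is constant on the slits $\xi=x\pm i\pi$, $|x|\le B$. By parity, $\mathrm{Re}\,W$ vanishes on the imaginary axis, so the constant is zero.

Moreover, $W-\xi$ is bounded, and at infinity
\be\label{inf}
W=\xi-\frac{4\cO_{00}}\xi+\dots
\ee
A bounded harmonic function is determined by its boundary values. Hence $W$ is the conformal map of the right half-plane, with the two half-slits removed, onto $\mathrm{Re}\,W>0$. Its inverse is given by the Schwarz--Christoffel formula
\be
\frac{d\xi}{dW}=\frac{W^2+\lambda^2}{\sqrt{(W^2+\alpha^2)(W^2+\alpha_0^2)}},\qquad0<\alpha_0<\lambda<\alpha .
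\ee
The points $\pm i\lambda$ map to the tips of the slits. The points $\pm i\alpha_0$ and $\pm i\alpha$ map to the inner and outer corners, where the slits meet the imaginary axis.

Put $Y(y)=|(\alpha^2-y^2)(\alpha_0^2-y^2)|^{1/2}$. The half-distance between the slits, and the length of each half-slit measured along its two sides, give
\be\label{periods}
\pi=\int_0^{\alpha_0}\frac{\lambda^2-y^2}Y\,dy,\qquad B=\int_{\alpha_0}^\lambda\frac{\lambda^2-y^2}Y\,dy=\int_\lambda^\alpha\frac{y^2-\lambda^2}Y\,dy .
\ee
Equation (\ref{inf}) gives $4\cO_{00}=\frac12(\alpha^2+\alpha_0^2)-\lambda^2$.

For small $\alpha_0$ the first condition in (\ref{periods}) is $\lambda^2=2\alpha$. The second integral then grows as $2\ln(\lambda/\alpha_0)$, so $\alpha_0$ is of order $\sqrt B\,e^{-B/2}$. To all orders in $1/B$ we may therefore set $\alpha_0=0$ in the last integral and in $\cO_{00}$. With $\alpha=1+\cosh\eta$,
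\be
B=\sqrt{\alpha^2-\lambda^2}-\frac{\lambda^2}\alpha\,\mathrm{artanh}\frac{\sqrt{\alpha^2-\lambda^2}}\alpha=\sinh\eta-\eta,\qquad4\cO_{00}=\frac{\alpha^2}2-2\alpha .
\ee
It follows that $dB=(\cosh\eta-1)\,d\eta$ and $4\,d\cO_{00}=(\cosh\eta-1)\sinh\eta\,d\eta$. Equation (\ref{udef}) gives $1/u=\sinh\eta$, and so
\be\label{Fexact}
F(u;2,0,1)=\frac d{dB}\frac1u=\frac{\cosh\eta}{\cosh\eta-1}=1+u^2+u\sqrt{1+u^2}.
\ee
Inserting this in (\ref{dual}) yields Eq.~(\ref{main}).

Since $g$ is constant at $M=0$, the flow integrates to $\Gamma=\Gamma_0+4gD\ell$. Substitution in (\ref{z}) gives Eq.~(\ref{dims}). The coupling $a_{\{n_i\}}$ of a scaling operator then evolves as
\be\label{flow}
\ln\frac{a_{\{n_i\}}(\ell)}{a_{\{n_i\}}(0)}=z_{\{n_i\}}(0)\,\ell+g^2D(g)\,n^2\ell^2 .
\ee

The loop expansion of $D$ converges for $|g|<1$:
\be\label{series}
D(g)=1-g+g^2-\tfrac12g^3+\tfrac18g^5-\tfrac1{16}g^7+\dots
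\ee
The first four terms agree with the diagrammatic results, as shown in Appendix B. All further terms are predictions. In particular, the contributions of $5,7,9,\dots$ loops vanish, and every coefficient is rational.

\section{Multifractality and on-site perturbation}

\subsection{Local density of states}

The operator $\{n\}$ describes the $n$th moment of the local DOS on one sublattice \cite{KGM}. By (\ref{zn}) and (\ref{flow}), the logarithm of this moment grows as
\[
-gn\ell+g^2Dn^2\ell^2+\Big[\frac g2(\Gamma_0+4)n^2+R_n\Big]\ell .
\]
This is the cumulant generating function of $\ln\rho_{\rm loc}$. To all orders in $g$ we therefore have
\be\label{cum}
\langle\ln\rho_{\rm loc}\rangle=-g\ell+O(1),\qquad\mathrm{var}\,\ln\rho_{\rm loc}=2g^2D(g)\,\ell^2+O(\ell).
\ee
The higher even cumulants grow at most linearly in $\ell$, and the higher odd ones do not grow. No freezing assumption enters these statements.

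\subsection{Density of states near the band center}

A finite energy $E$ generates the operators $\{n\}$ with couplings of order $E^n$. The freezing criterion \cite{MRF,DA,CLD} states that the typical energy scales with the exponent $z(\ell)=\min_nz_n/n$. The flow stops at the scale $\ell_E$ defined by
\[
\ln(\Lambda/E)=\int_0^{\ell_E}z(\ell)\,d\ell ,
\]
and then $E\rho(E)\sim e^{-2\ell_E}$.

At large $\Gamma$ the minimum lies at $n_c\simeq2/\sqrt{g\Gamma}$, which tends to zero. Because $R_n=O(n^2)$, the remainder contributes only $O(n_c)$ to $z$. Hence
\be
z(\ell)=2\sqrt{g\Gamma}-g+O(\Gamma^{-1/2})=4g\sqrt{D\ell}-g+O(\ell^{-1/2}).
\ee
Both terms kept here are exact in $g$. Integration gives
\be\label{lnE}
\ln\frac\Lambda E=\frac83\,g\sqrt D\,\ell_E^{3/2}-g\,\ell_E+O(\ell_E^{1/2}).
\ee
In terms of the variable $y$ of Eq.~(\ref{dos}), the inverse relation is
\be\label{ellE}
\ell_E=y^{2/3}+\frac{y^{1/3}}{4\sqrt D}+O(1),
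\ee
which gives (\ref{dos}). Relative to the one-loop value, the amplitude of $|\ln E|^{2/3}$ is larger by the factor $D^{-1/3}$.

The error terms in (\ref{lnE}) and (\ref{ellE}) hold within the freezing criterion. The criterion itself neglects the lag of a front whose diffusion constant varies slowly. Results on branching Brownian motion \cite{MZ} suggest that this lag adds a term of order $\ell_E^{5/6}$ to (\ref{lnE}). Such a term is smaller than the two we keep, and we have not computed it.

\subsection{On-site disorder}

On-site disorder of strength $w$ generates the operators $\{2n\}$ with couplings of order $w^n$ \cite{DA}. Its frozen exponent is $\min_nz_{2n}/n=2z(\ell)$. The crossover out of the chiral class therefore occurs at the scale (\ref{ellE}), with $\ln(\Lambda/E)$ replaced by $\frac12\ln(\Lambda/w)$.

\section{Conclusions}

Given the finite-$N$ $S$-matrix, we have summed the perturbative flow of the two-sublattice $\sigma$-model with time-reversal symmetry. The result fixes the scale dependence of all operators without derivatives. Symmetry fixes, in addition, their typical exponents and the odd part of the multifractal spectrum. The scale-independent remainder $R$ has not been determined in closed form, but it does not enter the two leading terms of the DOS.

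The result can be tested in two direct ways. A five-loop calculation should give no term linear in $M$ in $dg/d\ell$. In a lattice model deep in the metallic phase, Eq.~(\ref{cum}) relates the mean and the variance of $\ln\rho_{\rm loc}$ to the conductivity with no adjustable parameter.

\appendix
\section{Properties of the integral equation}

Here we derive facts (a) and (b). The differential identities and the Wiener--Hopf representation that we use are those of Ref.~\cite{BBV}.

Write $k=\delta-K$. Let $\chi^+_\nu=\chi_\nu$, and let $\chi_\nu^-$ solve (\ref{bethe}) with source $\sinh\nu\theta$. Denote their values at $\theta=B$ by $\psi^\pm_\nu$. Let $L^\pm$ solve the same equation with source $K(\theta-B)\pm K(\theta+B)$. Differentiating the equation, and integrating by parts for the $\theta$-derivative, we obtain
\[
\partial_B\chi_\nu^\pm=\psi_\nu^\pm L^\pm,\qquad\partial_\theta\chi^\pm_\nu=\nu\chi_\nu^\mp-\psi_\nu^\pm L^\mp .
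\]
Put $A_0=L^+(B)-L^-(B)$. These relations and the symmetry of $K$ give
\be\label{krein}
\dot\psi_\nu^\pm=\nu\psi_\nu^\mp\pm A_0\psi_\nu^\pm,\qquad\dot\cO_{\nu\nu'}=\frac1\pi\psi^+_\nu\psi^+_{\nu'} .
\ee

Equation (\ref{krein}) implies $h=m\psi_1^+/\psi_0^+$ and $V=\psi_1^-/\psi_1^+$. It also implies $\pi\cO_{10}=\psi_1^-\psi_0^+$, because the two sides have the same derivative and vanish at $B=0$. Therefore
\[
\frac Jh=V\dot\cO_{00},\qquad\dot V=1-2A_0V-V^2,\qquad2A_0=\frac{2\dot\psi_0^+}{\psi_0^+}=-\frac{\dot u}u .
\]
Together with (\ref{Fdef}), this is fact (b).

Eliminating $\psi^-_\nu$ from (\ref{krein}) gives
\be\label{schr}
\ddot\psi_\nu^+=(\nu^2+f)\,\psi_\nu^+,
\ee
where $f=A_0^2+\dot A_0$ does not depend on $\nu$. We compute $f$ at $\nu>0$ and then use it at $\nu=0$.

The kernel factorizes as $1/\hat k(\omega)=G_+(\omega)G_+(-\omega)$, with
\[
G_+(i\kappa)=\frac{e^{-p_1\kappa\ln\kappa+b'\kappa}}{\sqrt{k_1\kappa}}\,\frac{\Gamma(1+a\kappa)\,\Gamma(1+b\kappa)}{\Gamma(1+c\kappa)} .
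\]
In this formula $\Gamma$ is Euler's function and $b'=p_1-a\ln a-b\ln b+c\ln c$. The Wiener--Hopf equation contains $G_+$ only through $\sigma(\omega)=G_+(-\omega)/G_+(\omega)$. In this ratio the even powers in the Taylor series of $\ln\Gamma(1+x)$ cancel.

Define $v$ by
\[
2B=\frac1v+2p_1\ln v+2(\gamma_Ep_1-b'),\qquad\text{so that}\qquad\dot v=-\frac{2v^2}{1-2p_1v}.
\]
Then $e^{-2B\kappa}[\sigma(i\kappa-0)-\sigma(i\kappa+0)]/2i=e^{-x}\mathcal A(x)$ at $\kappa=vx$, where
\be
\mathcal A(x)=\cos(\pi p_1vx)\exp\Big[2p_1vx\ln x+2\sum_{j=3,5,\dots}\frac{\zeta(j)}j\,p_j(vx)^j\Big].
\ee
To all orders in $v$, Eqs.~(3.7), (3.12) and (3.13) of Ref.~\cite{BBV} state that
\begin{gather}
\psi_\nu^+=\frac12G_+(i\nu)\,e^{\nu B}w_\nu,\qquad w_\nu=1+\frac v\pi\int_0^\infty e^{-x}\mathcal A(x)X_\nu(x)\,dx,\\
X_\nu(x)+\frac1\pi\int_0^\infty\frac{e^{-y}\mathcal A(y)X_\nu(y)}{x+y}\,dy=\frac1{\nu-vx}.\label{WH}
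\end{gather}

At $v=0$ the integral operator in (\ref{WH}) is positive on $L^2(e^{-x}dx)$. The equation can therefore be solved uniquely, order by order in $v$. The result for $w_\nu$ is a power series, with universal coefficients, in $v/\nu$ and the combinations $p_jv^j$. From (\ref{schr}) we have $f=(\ddot w_\nu+2\nu\dot w_\nu)/w_\nu$. Since $f$ does not depend on $\nu$, it equals $v^2$ times a universal series in the $p_jv^j$.

At leading order in large $B$ we may replace $\hat k$ by $k_1|\omega|$. Then $\chi_0\simeq\sqrt{B^2-\theta^2}/k_1$ and $\cO_{00}\simeq B^2/4k_1$. Hence $(\psi_0^+)^2\simeq\pi B/2k_1$ and $f\simeq-v^2$.

The equation $\ddot\psi=f\psi$ has one formal solution $v^{-1/2}(1+\sum_{k\ge1}\psi_kv^k)$. Its coefficients are determined recursively, because $\psi_k$ enters at order $k$ with a factor $k^2$. The second solution contains $\ln v$ at leading order and is excluded by $\psi_0^+\propto\sqrt B$. Therefore $u$ equals $2v$ times a universal series in the $p_jv^j$. Eliminating $v$ between $u$ and $\dot u$ gives (\ref{Fdef}), with the stated homogeneity.

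Finally, let $b\to0$. The functions $\sigma$ and $\sqrt{k_1}\,G_+$ have finite limits, so the Wiener--Hopf equation and (\ref{schr}) persist for $\sqrt{k_1}\,\psi_\nu^+$. The symbol $\hat k/2\pi b$ increases monotonically to its limit. Since $\cO_{00}$ is the extremum of a quadratic functional, $k_1\cO_{00}$ converges to the value for the limiting kernel. The argument above therefore applies at $b=0$, which completes fact (a).

\section{Checks}

The four-loop $\beta$-function of $SU(M)/Sp(M)$ \cite{Hik,Weg89} reads, in our normalization,
\begin{align*}
\frac1{Mg^2}\frac{dg}{d\ell}={}&1+\Big(\frac M2-1\Big)g+\Big(\frac{3M^2}8-\frac{5M}4+1\Big)g^2\\
&+\Big(\frac{19M^3}{48}-\frac{43M^2}{24}+\frac{9M}4-\frac12+\frac{3\zeta(3)}{16}M(M+2)\Big)g^3+\dots
\end{align*}
At $M=4$ this is the result for the sphere $S^5$. At $M=0$ it becomes $1-g+g^2-\frac12g^3$, in agreement with (\ref{series}). These coefficients were not used in the derivation.

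The conformal map can be checked separately. Equation (6.7) of Ref.~\cite{BBV} gives $\psi_0^+$ through relative order $v^3$, computed by Volin's method \cite{Vol}. In the notation of that paper, $\gamma=2p_1$ and $z_3=\frac23\zeta(3)p_3$. Converting their series to the variable $u$ gives
\be\label{F3}
F=1+p_1u+p_1^2u^2+\Big[\frac{p_1^3}2-\frac{\zeta(3)}4\big(7p_1^3-p_3\big)\Big]u^3+\dots
\ee
For $(p_1,p_3)=(1,7)$ the $\zeta(3)$ term cancels, and (\ref{F3}) agrees with (\ref{Fexact}).

The same procedure can be applied to three other models.

For the $O(P)$ model, $(a,b,c)=(1/(P-2),\frac12,1)$ \cite{BBV}. As $P\to2$, all the rescaled power sums tend to $1$, and (\ref{F3}) becomes $1+u+u^2+[\frac12-\frac32\zeta(3)]u^3$. This is the four-loop minimal-subtraction $\beta$-function \cite{BW}, divided by its one-loop term, at $P=2$. It tests the identification of the coupling in a case where $\zeta(3)$ does not cancel.

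For class AIII, $(a,b,c)=(\Delta,1-\Delta,1)$ \cite{BNNW}. The rescaled triple tends to $(1,-1,0)$, for which all odd power sums vanish. Hence $D=1$, which is the known one-loop exactness \cite{GLL,KOPM}.

For class CII the manifold is $U(M)/O(M)$, and Fendley's kernel \cite{Fen1} has $(a,b,c)=(2\Delta,1-\Delta,1)$. The rescaled triple tends to $(2,-1,0)$, whose odd power sums equal those of $(2,0,1)$. The exact flow in this class is therefore
\[
D_{\rm CII}(g)=1+g^2+g\sqrt{1+g^2}=D(-g).
\]
The two $S$-matrices thus satisfy, at every order, the sign reversal that relates the orthogonal and symplectic cosets.

\end{document}
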